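\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\vare}{\varepsilon}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\setlist{topsep=0.5ex,itemsep=0.1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Problem Instance Family}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\title{A Short Proof of Hardness for Nash Social Welfare, Budgeted Allocation
and GAP via Linear Equations Modulo 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well indivisible goods can be allocated in polynomial time when
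valuations are additive. Viswanathan recently derived three inapproximability
bounds from the unique games conjecture, using a dictator test and Mossel's
invariance theorem. We obtain all three from one elementary reduction, which
starts from H{\aa}stad's theorem on linear equations modulo $3$ and needs no
conjecture. For every $\vare>0$, it is NP-hard to approximate
\begin{itemize}
\item[-] the max Nash welfare within $\sqrt[3]{81/65}-\vare$,
\item[-] the max budgeted allocation within $243/227-\vare$, and
\item[-] the max generalized assignment problem (GAP) within $145/129-\vare$.
\end{itemize}
The reduction adds up a constant number of randomly signed equations. The main
step of its analysis is one application of the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Suppose that a set $G$ of indivisible goods is to be shared by a set $N$ of
agents, and that each agent $u$ has an additive valuation $v_u$. We must choose
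disjoint bundles $X_u\subseteq G$. Three standard objectives for this choice are
the following.

\smallskip
\noindent\textbf{Max Nash Welfare}: maximize
$\bigl(\prod_{u\in N}v_u(X_u)\bigr)^{1/|N|}$.

\noindent\textbf{Max Budgeted Allocation}: each agent has a budget $B_u$;
maximize $\sum_{u\in N}\min\{B_u,v_u(X_u)\}$.

\noindent\textbf{Max Generalized Assignment Problem (GAP)}: each good has a size
and each agent a capacity; maximize $\sum_{u\in N}v_u(X_u)$ while keeping the
total size of every bundle within its owner's capacity.
\smallskip

The strongest inapproximability factors we know of for these objectives are due
to Viswanathan~\cite{Vis26}. That proof reduces from unique games through a noisy
long code test. Its analysis uses the Efron--Stein decomposition, low-degree
influences, Mossel's invariance theorem for correlated spaces~\cite{Mos10}, and
the decoding of labels from influential coordinates. The purpose of this paper is
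to reach the same factors without these steps.

\subsection{Main Results}

The three theorems below are Theorems 1.1--1.3 of~\cite{Vis26} with the unique
games hypothesis removed. Valuations are additive throughout.

\begin{theorem}\label{thm:nash}
For every constant $\vare>0$, approximating the max Nash welfare within a factor
of $\sqrt[3]{81/65}-\vare$ is NP-hard.
\end{theorem}

\paragraph{Related Work.}
Lee~\cite{Lee17} proved APX-hardness, and Garg, Hoefer and Mehlhorn~\cite{GHM18}
obtained the factor $\sqrt{8/7}-\vare$. On the algorithmic side, the ratio
$e^{1/e}$ of Barman, Krishnamurthy and Vaish~\cite{BKV18} was recently lowered by
a small constant~\cite{Vis26b}.

\begin{theorem}\label{thm:budget}
For every constant $\vare>0$, approximating the max budgeted allocation within a
factor of $243/227-\vare$ is NP-hard.
\end{theorem}

\paragraph{Related Work.}
The bound preceding~\cite{Vis26} was $16/15-\vare$, by Chakrabarty and
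Goel~\cite{CG10}. Kalaitzis~\cite{Kal16} gave an algorithm with ratio slightly
below $4/3$.

\begin{theorem}\label{thm:gap}
For every constant $\vare>0$, approximating max GAP within a factor of
$145/129-\vare$ is NP-hard.
\end{theorem}

\paragraph{Related Work.}
Here the preceding bound was $11/10-\vare$, also from~\cite{CG10}. Feige and
Vondr\'ak~\cite{FV06} gave an algorithm with ratio slightly below $e/(e-1)$.

\begin{remark}
Our only external input is H{\aa}stad's theorem on linear equations in three
variables~\cite{Has01}, which takes the place of the unique games hypothesis. It
is a deep theorem, but we use only its standard statement, whose modulo $2$
version already underlies the weaker bounds of~\cite{CG10,GHM18}. A proof of the
unique games conjecture has recently been announced~\cite{OAI26}. Combined
with~\cite{Vis26,Mos10}, it gives another, much longer, route to the
unconditional statements. We make no use of it.
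\end{remark}

\subsection{Overview of Proof Technique}

We keep the allocation scheme of~\cite{Vis26}. Two thirds of the agents receive a
\emph{large} good, and the others share the \emph{small} goods. A small good is
wanted by four agents, chosen according to the code
\[
C=\{(p,\;q,\;p+q,\;p-q): p,q\in\F\}.
\]
Every word of $C$ has a zero, so in the YES case almost every small good can reach
an agent without a large good. In the NO case the four agents should behave
independently, so that a $(2/3)^4=16/81$ fraction of the small goods is wasted.

What changes is the source of this independence. We label agents by affine forms
in the variables of a linear system. An equation $x+y+z=b$ says that a certain
tuple of forms takes its value in $C$, and there are two such tuples:
\[
(x,\;\;y,\;\;b-z,\;\;x-y)
\qquad\text{and}\qquad
(-y,\;\;-x,\;\;z-b,\;\;x-y).
\]
If each entry involved only one variable, a correlation among the four entries
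would give a good assignment for the system. The entry $x-y$ is the obstacle.
However, this entry is \emph{the same in both tuples}. We therefore choose between
the tuples at random and remove the fourth entry by Cauchy--Schwarz. Summing many
independent tuples makes the diagonal term of Cauchy--Schwarz negligible.

The resulting bound holds however many large goods are allocated. As a result,
GAP needs no separate soundness analysis.

\subsection{Other Related Work}

The use of $C$ for allocation problems, the three constants, and the value of a
large good in the GAP instance all come from~\cite{Vis26}, which takes $C$ from
Austrin and Mossel~\cite{AM09}. Representing each value of a variable by an agent,
with a large good acting as a switch, goes back to~\cite{CG10}; see
also~\cite{GHM18}.

Adding independent tests, each of which randomizes one position, is the direct sum
technique of Chan~\cite{Chan16}. He proved approximation resistance for all
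balanced pairwise independent subgroups, including $C$, using label cover and an
invariance argument. Section~\ref{sec:test} can be read as an elementary proof of
a variant of his theorem for this one code. Eliminating a function by
Cauchy--Schwarz is a familiar device from~\cite{BNS92,Gow01}, and
Lemma~\ref{lem:three} is a standard polarization argument. Our contribution is the
pair of tuples above, which lets these tools work directly on linear equations.

\section{Preliminaries}

\subsection{Basic Notation}

Let $[k]=\{1,\dots,k\}$, let $\omega=e^{2\pi i/3}$, and let $\D$ be the closed unit
disc in $\mathbb{C}$. Expectations over finite sets and multisets are uniform. The
\emph{utility} of agent $u$ is $v_u(X_u)=\sum_{g\in X_u}v_u(g)$. Goods may be left
unallocated. An $\alpha$-approximation is a feasible allocation whose objective
value is at least $1/\alpha$ times the optimum.

\subsection{Linear Equations Modulo 3}

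A \emph{literal} is a variable over $\F$ or the negative of one. A \emph{system}
is a multiset $\cE$ of equations $x+y+z=b$, where $b\in\F$ and $x,y,z$ are literals
of three distinct variables. We use the gap form of H{\aa}stad's theorem.

\begin{theorem}[{H{\aa}stad~\cite[Theorem 5.9]{Has01}}]\label{thm:hastad}
For every $\delta>0$, it is NP-hard to tell which of the following holds for a
given system $\cE$.
\begin{description}[font=\normalfont]
\item[\textsc{YES Case:}] Some assignment satisfies at least a $1-\delta$ fraction
of $\cE$.
\item[\textsc{NO Case:}] Every assignment satisfies at most a $\frac13+\delta$
fraction of $\cE$.
\end{description}
\end{theorem}

We replace each equation by the twelve equivalent ones obtained by reordering its
literals and possibly negating both sides. This does not change the fraction
satisfied by any assignment. The NO case then has the following analytic form.

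\begin{lemma}\label{lem:three}
In the NO case, for every nonzero $s\in\F$ and all functions $g_1,g_2,g_3$ from the
literals to $\D$,
\[
\Bigl|\E_{(x+y+z=b)\in\cE}\bigl[g_1(x)\,g_2(y)\,g_3(z)\,\omega^{sb}\bigr]\Bigr|
\le 432\,\delta .
\]
\end{lemma}

\begin{proof}
By conjugation we may take $s=-1$. Call the expectation $\Lambda(g_1,g_2,g_3)$. It
is trilinear and symmetric. Say that $h$ is \emph{Hermitian} if
$h(-x)=\overline{h(x)}$ for all literals $x$. For such $h$, the number
$Q(h)=\Lambda(h,h,h)$ is real, because $\cE$ is closed under negation.

If an assignment $A$ satisfies a $\rho$ fraction of $\cE$, then
$Q(\omega^{A})=\rho-\frac12(1-\rho)\le\frac32\delta$. Now let $h$ be Hermitian with
$|h|\le\frac12$. Its values lie in the triangle with vertices $1,\omega,\omega^2$,
so we can assign the variables independently at random with
$\E[\omega^{A(x)}]=h(x)$. Each equation has distinct variables, hence
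$Q(h)=\E[Q(\omega^A)]\le\frac32\delta$. The same holds for $-h$, so
$|Q(h)|\le\frac32\delta$.

Finally, take $\theta_1,\theta_2,\theta_3$ independent and uniform on the unit
circle, and put
\[
h_\theta(x)=\frac1{12}\sum_{j=1}^3
\Bigl(\theta_jg_j(x)+\overline{\theta_jg_j(-x)}\Bigr).
\]
This function is Hermitian and $|h_\theta|\le\frac12$. Expanding by trilinearity
gives
$\E_\theta\bigl[\overline{\theta_1\theta_2\theta_3}\,Q(h_\theta)\bigr]
=\frac{6}{12^3}\Lambda(g_1,g_2,g_3)$.
Therefore $|\Lambda(g_1,g_2,g_3)|\le288\cdot\frac32\delta$.
\end{proof}

\section{Signed Sum Test}\label{sec:test}

Fix $\vare\in(0,1)$. Choose an integer $T$, and then $\delta>0$, such that
\begin{equation}\label{eq:param}
2^{-T}+432\,\delta\le(\vare/8)^2
\qquad\text{and}\qquad 2T\delta\le\vare .
\end{equation}
Let $\cE$ be a system as above, and let $L$ be the space of affine forms over $\F$
in its variables. For an equation $e=(x+y+z=b)$, define two elements of $L^4$:
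\[
\tau(e,+)=(x,\;y,\;b-z,\;x-y),
\qquad
\tau(e,-)=(-y,\;-x,\;z-b,\;x-y).
\]
Under any assignment satisfying $e$, both evaluate to words of
$C=\{(p,q,p+q,p-q):p,q\in\F\}$. The \emph{mirror} of a tuple is
$(c_1,c_2,c_3,c_4)^*=(c_1,-c_2,c_4,c_3)$. Mirroring is a linear involution, and it
maps $C$ to itself.

\begin{definition}
A \emph{seed} is a list $r=(e_k,\sigma_k)_{k\in[2T]}$ of equations $e_k\in\cE$ and
signs $\sigma_k\in\{+,-\}$. It determines the tuple of forms
\[
\ell(r)=(\ell_1,\ell_2,\ell_3,\ell_4)
=\sum_{k=1}^{T}\tau(e_k,\sigma_k)+\sum_{k=T+1}^{2T}\tau(e_k,\sigma_k)^* .
\]
We write $\Omega=(\cE\times\{+,-\})^{2T}$ for the set of seeds, treating copies of
an equation as distinct.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $F_1,\dots,F_4:L\to\D$. Suppose there are $i\in\{3,4\}$ and a nonzero $s\in\F$
such that $F_i(\lambda+t)=\omega^{st}F_i(\lambda)$ for all $\lambda\in L$ and
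$t\in\F$. Then, in the NO case,
\[
\Bigl|\E_{r\in\Omega}\prod_{j=1}^4F_j(\ell_j)\Bigr|\le\vare/8 .
\]
\end{lemma}

\begin{proof}
Swapping the two halves of the seed turns $\ell$ into $\ell^*$, so these tuples
have the same distribution. We may therefore assume $i=3$.

Write $\sigma=(\sigma_1,\dots,\sigma_T)$, let $r'$ be the rest of the seed, and put
$H(r',\sigma)=F_1(\ell_1)F_2(\ell_2)F_3(\ell_3)$. The form $\ell_4$ depends only on
$r'$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Bigl|\E_{r}\prod_{j=1}^4F_j(\ell_j)\Bigr|^2
\le\E_{r'}\Bigl|\E_\sigma H(r',\sigma)\Bigr|^2
=\E_{\sigma,\sigma'}\;\E_{r'}\Bigl[H(r',\sigma)\overline{H(r',\sigma')}\Bigr],
\end{equation}
where $\sigma'$ is an independent copy of $\sigma$. The pairs with $\sigma=\sigma'$
contribute at most $2^{-T}$.

Fix a pair with $\sigma_k\ne\sigma'_k$ for some $k$. Exchanging $\sigma$ and
$\sigma'$ only conjugates the inner expectation, so assume $\sigma_k=+$ and
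$\sigma'_k=-$. Fix all of $r'$ except the equation $e_k=(x+y+z=b)$. The two tuples
of forms are then $\alpha+\tau(e_k,+)$ and $\beta+\tau(e_k,-)$ for fixed
$\alpha,\beta\in L^4$. Thus $H(r',\sigma)\overline{H(r',\sigma')}$ equals
\[
\underbrace{F_1(\alpha_1+x)\overline{F_2(\beta_2-x)}}_{g_1(x)}\cdot
\underbrace{F_2(\alpha_2+y)\overline{F_1(\beta_1-y)}}_{g_2(y)}\cdot
\underbrace{F_3(\alpha_3-z)\overline{F_3(\beta_3+z)}}_{g_3(z)}\cdot\;\omega^{2sb}.
\]
By Lemma~\ref{lem:three}, its average over $e_k$ has modulus at most $432\delta$.
So \eqref{eq:cs} is at most $2^{-T}+432\delta\le(\vare/8)^2$.
\end{proof}

\begin{theorem}[Signed Sum Test]\label{thm:test}
The tuples $\ell(r)$ have the following properties.
\begin{description}[font=\normalfont]
\item[\textsc{Completeness.}] In the YES case, there is an assignment $A$ under
which $\ell(r)$ evaluates to a word of $C$ for at least a $1-\vare$ fraction of the
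seeds.
\item[\textsc{Soundness.}] In the NO case, let $f:L\to[0,1]$ be arbitrary and put
$\mu(\lambda)=\E_{t\in\F}f(\lambda+t)$. Then
\[
\E_{r\in\Omega}\;\E_{c\in C}\;\prod_{j=1}^4f(\ell_j+c_j)
\;\ge\;\E_{r\in\Omega}\;\prod_{j=1}^4\mu(\ell_j)-\vare .
\]
\end{description}
\end{theorem}

\begin{proof}
For completeness, let $A$ satisfy at least a $1-\delta$ fraction of $\cE$. With
probability at least $1-2T\delta\ge1-\vare$, it satisfies every equation in the
seed. Then each summand of $\ell(r)$ evaluates into the linear space $C$, and so
does the sum.

For soundness, let $f_s(\lambda)=\E_{t\in\F}[f(\lambda+t)\omega^{-st}]$ for
$s\in\F$. Then $f=f_0+f_1+f_2$, $f_0=\mu$, $|f_s|\le1$, and
$f_s(\lambda+t)=\omega^{st}f_s(\lambda)$. Hence
\[
\E_r\E_c\prod_{j=1}^4f(\ell_j+c_j)
=\sum_{s\in\F^4}\E_{c\in C}\bigl[\omega^{s\cdot c}\bigr]\;
\E_r\prod_{j=1}^4f_{s_j}(\ell_j).
\]
The average over $c$ is $1$ if $s_1=-s_3-s_4$ and $s_2=s_4-s_3$, and is $0$
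otherwise. This leaves one term for each pair $(s_3,s_4)$. The pair $(0,0)$ gives
$\E_r\prod_j\mu(\ell_j)$. Each of the other eight terms has modulus at most
$\vare/8$ by Lemma~\ref{lem:key}.
\end{proof}

\section{Meta Theorem}\label{sec:meta}

We now turn the test into one hardness statement that serves all three objectives.

\begin{prob}\label{prob:meta}
There are $3m$ agents, divided into $m$ triples. Each triple has two \emph{large}
goods, worth $M$ to its members and $0$ to everyone else. Each \emph{small} good
has a rational weight. It is worth its weight to the agents who \emph{want} it and
$0$ to everyone else. The weights sum to $m$.
\end{prob}

The value $M$ plays no role in this section and will be chosen later. For a set $S$
of agents, let $W(S)$ be the total weight of the small goods wanted by at least one
agent of $S$.

\begin{theorem}[Meta Theorem]\label{thm:meta}
For every $\vare\in(0,1)$, it is NP-hard to tell which of the following holds for an
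instance from Problem Instance Family~\ref{prob:meta}.
\begin{description}[font=\normalfont]
\item[\textsc{YES Case:}] There is a set $S$ with one agent from each triple, and an
allocation of small goods to $S$ whose utilities satisfy $y_u\in[\frac13,1]$ for all
$u\in S$ and $\sum_{u\in S}y_u\ge(1-\vare)m$.
\item[\textsc{NO Case:}] Every set $S$ with at least one agent from each triple
satisfies
\begin{equation}\label{eq:no}
W(S)\le\Bigl(\frac{65}{81}+\vare\Bigr)m+\frac{32}{81}\bigl(|S|-m\bigr).
\end{equation}
\end{description}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:meta}}

We reduce from Theorem~\ref{thm:hastad}, with $T$ and $\delta$ as
in~\eqref{eq:param}. Any two of $p$, $q$, $p+q$, $p-q$ are linearly independent,
which gives the following.

\begin{obs}\label{obs:code}
Each coordinate takes each value on exactly three of the nine words of $C$. Each
coordinate is the only zero coordinate in exactly two words of $C$.
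\end{obs}

\paragraph{Instance.}
Create one triple for each pair $(r,j)\in\Omega\times[4]$, so that $m=4|\Omega|$.
Label its three agents with the forms $\ell_j(r)$, $\ell_j(r)+1$ and $\ell_j(r)+2$.
Let $N_\lambda$ be the set of all agents with label $\lambda$.

For each $(r,c,k)\in\Omega\times C\times[4]$, create a \emph{lot} of small goods.
The index $k$ simply provides four identical copies. The lot has one good for each
tuple
\[
(u_1,\dots,u_4)\in N_{\ell_1(r)+c_1}\times\dots\times N_{\ell_4(r)+c_4},
\]
and this good is wanted by $u_1,\dots,u_4$. The goods in a lot have equal weights
summing to $\frac19$. There are $9m$ lots, so the total weight is $m$. Since $T$ is
constant and each lot has at most $m^4$ goods, the construction takes polynomial
time.

\paragraph{YES Case.}
Take $A$ from Theorem~\ref{thm:test}, and let $S$ consist of the agents whose labels
vanish at $A$. There is one in each triple. Call position $j$ \emph{open} for
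$(r,c)$ if $\lambda=\ell_j(r)+c_j$ vanishes at $A$. In that case, to \emph{send} a
lot $(r,c,k)$ to $(r,j)$ means to give each of its goods to that good's agent $u_j$.
This spreads the weight of the lot evenly over $N_\lambda\subseteq S$.

First, send the lot $(r,c,j)$ to $(r,j)$ whenever $j$ is open for $(r,c)$. By
Observation~\ref{obs:code}, every pair $(r,j)$ is sent three lots. Next, consider a
seed $r$ for which $\ell(r)$ evaluates into $C$. As $c$ runs over $C$, so does the
value of $\ell(r)+c$. Hence each $j$ is the only open position for exactly two words
$c$. For both of these words, send the three lots $(r,c,k)$ with $k\ne j$ to $(r,j)$
as well. This pair has now been sent nine lots, and no lot has been sent twice.

So every triple $(r,j)$ is sent weight $\frac13$ or $1$, and at least $(1-\vare)m$
triples are sent weight $1$. An agent of $S$ with label $\lambda$ receives the
average of these weights over the $|N_\lambda|$ triples containing that label. Its
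utility therefore lies in $[\frac13,1]$, and the utilities sum to at least
$(1-\vare)m$.

\paragraph{NO Case.}
Let $S$ meet every triple. Let $f(\lambda)$ be the fraction of $N_\lambda$ lying
outside $S$, with $f(\lambda)=0$ if $N_\lambda$ is empty. In the lot $(r,c,k)$, the
fraction of goods wanted by no agent of $S$ is $\prod_jf(\ell_j+c_j)$.
Theorem~\ref{thm:test} gives
\begin{equation}\label{eq:cover}
\frac{W(S)}m=1-\E_r\E_c\prod_{j=1}^4f(\ell_j+c_j)
\le1+\vare-\E_r\prod_{j=1}^4\mu(\ell_j).
\end{equation}
For a label $\lambda$, the number $\mu(\lambda)$ is the fraction of agents outside
$S$ among the triples labelled $\{\lambda,\lambda+1,\lambda+2\}$. Consequently
$\mu\le\frac23$, and the average of $\mu(\ell_j(r))$ over all triples $(r,j)$ is
$1-\frac{|S|}{3m}$.

Raise the four numbers $\mu(\ell_j)$ to $\frac23$ one at a time. Step $j$ increases
their product by at most $(\frac23)^3\bigl(\frac23-\mu(\ell_j)\bigr)$. Hence
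\[
\E_r\prod_{j=1}^4\mu(\ell_j)
\ge\frac{16}{81}-\frac8{27}\,\E_r\sum_{j=1}^4\Bigl(\frac23-\mu(\ell_j)\Bigr)
=\frac{16}{81}-\frac{32}{81}\cdot\frac{|S|-m}{m}.
\]
Substituting this into~\eqref{eq:cover} proves~\eqref{eq:no}. \qed

\begin{remark}
The meta theorem of~\cite[Theorem 4.1]{Vis26} also follows, although we do not need
it. Apply Theorem~\ref{thm:meta} with $\vare^2$, divide the weights by $m$, and set
$M=1/\vare$. Add $\lfloor\vare m\rfloor$ goods worth $1/m$ to everyone. In the YES
case at most $\vare m$ agents of $S$ have utility below $(1-\vare)/m$, and each can
take one of the new goods. In the NO case these goods add at most $\vare$ to the
total utility.
\end{remark}

\section{Nash Welfare and Budgeted Allocation}

In each remaining proof we apply Theorem~\ref{thm:meta} with a small rational
$\vare$. We bound the optimum from below in the YES case and from above in the NO
case. It suffices to show that the ratio of the two bounds tends to the claimed
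constant as $\vare\to0$. In the YES case we always use the allocation of small goods
from Theorem~\ref{thm:meta}, and give each agent outside $S$ one large good of its
triple.

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Set $M=m/\vare$. For $y\in[\frac13,1]$ we have $\ln y\ge1-1/y\ge-3(1-y)$. In the YES
case this gives $\prod_{u\in S}y_u\ge e^{-3\vare m}$, so the Nash welfare is at least
$M^{2/3}e^{-\vare}$.

In the NO case, take an optimal allocation. We may assume that each large good is
held within its triple. Suppose one agent holds both large goods of a triple. Let
$a$ be its utility from small goods, and let $a'\le m\le M$ be the utility of another
member. Passing one large good to that member does not lower the Nash welfare, since
\[
(M+a)(M+a')\ge2(M+a)a'\ge(2M+a)a'.
\]
So we may assume that the set $S$ of agents without a large good has exactly one
agent from each triple. By~\eqref{eq:no} and the AM--GM inequality, the utilities in
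$S$ have geometric mean at most $\frac{65}{81}+\vare$. Every other agent has utility
at most $M+m=(1+\vare)M$. The Nash welfare is therefore at most
$\bigl((1+\vare)M\bigr)^{2/3}\bigl(\frac{65}{81}+\vare\bigr)^{1/3}$. The ratio tends
to $\sqrt[3]{81/65}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Set $M=1$ and give every agent budget $1$. In the YES case the objective is at least
$(3-\vare)m$.

In the NO case, take any allocation, and let $S$ be the set of agents holding no
large good of their own triple. Then $S$ meets every triple, so $|S|\ge m$.
By~\eqref{eq:no}, the objective is at most
\[
(3m-|S|)+W(S)\le\Bigl(2+\frac{65}{81}+\vare\Bigr)m-\frac{49}{81}\bigl(|S|-m\bigr)
\le\Bigl(\frac{227}{81}+\vare\Bigr)m .
\]
The ratio tends to $243/227$.
\end{proof}

\section{Generalized Assignment Problem}

In GAP it may pay to discard a large good in order to make room for small ones. We
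choose $M$ to match the slope in~\eqref{eq:no}, so that discarding large goods does
not change our upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Set $M=\frac{32}{81}$. Every agent has capacity $1$, every large good has size $1$,
and every small good has size $1/|G|$. Any set of small goods then fits in one
bundle, while a large good must be held alone. In the YES case our allocation is
feasible and has value at least $2mM+(1-\vare)m=\bigl(\frac{145}{81}-\vare\bigr)m$.

In the NO case, take any feasible allocation. Again let $S$ be the set of agents
holding no large good of their own triple; it meets every triple. Each agent outside
$S$ has utility exactly $M$. By~\eqref{eq:no}, the value is at most
\[
\frac{32}{81}\bigl(3m-|S|\bigr)+W(S)
\le\frac{64}{81}m+\Bigl(\frac{65}{81}+\vare\Bigr)m
=\Bigl(\frac{129}{81}+\vare\Bigr)m .
\]
The ratio tends to $145/129$.
\end{proof}

\section{Conclusion and Future Work}

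The three inapproximability factors of~\cite{Vis26} follow from the hardness of
linear equations modulo $3$ by a short, elementary reduction. We have not improved
the factors, and they remain far from the known approximation ratios. Our test rests
on two encodings of an equation that agree in the only entry involving more than one
variable. It would be interesting to know which other pairwise independent codes
admit such encodings, and whether all of Chan's theorem can be proved this way.

\end{document}
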